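# The Supersymmetric Kink beyond One Loop: All-Order Central Charge and Three-Loop Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $N=1$ supersymmetric kink with an arbitrary superpotential and a smooth momentum cut-off of general shape, which includes the higher-derivative scheme. We obtain the topological current exactly at finite cut-off. To all loop orders, the central charge is the difference between the two vacua of a sum of vacuum supergraphs with one vertex held fixed. It follows that the anomaly $\hbar W''/4\pi$ is independent of the cut-off shape and has no higher-loop corrections. We evaluate the supergraphs in closed form through three loops. Together with the known saturation of the BPS bound, this gives the three-loop kink mass for every superpotential, and in particular two new coefficients for the cubic one. For the sine-Gordon superpotential we reach four loops and confirm the conjectured exact mass formula to that order.

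## 1 Introduction

The (1+1) dimensional model
$$\mathcal L=\tfrac12\left\{\partial_\mu\phi\,\partial^\mu\phi+\bar\psi\, i\gamma^\mu\partial_\mu\psi+F^2+2W'(\phi)F-W''(\phi)\bar\psi\psi\right\}\tag{1}$$
has a kink between any two neighbouring nondegenerate critical points of $W$. The standard example is
$$W=\frac{m^2}{4\lambda}\phi-\frac\lambda3\phi^3 ,\tag{2}$$
for which the mass has the expansion
$$M=a\frac{m^3}{\lambda^2}+b\,\hbar m+c\,\hbar^2\frac{\lambda^2}{m}+d\,\hbar^3\frac{\lambda^4}{m^3}+O(\hbar^4).\tag{3}$$
Here $a=1/6$. The value $b=-1/2\pi$, in the scheme where the counterterm cancels the one-loop tadpole, was settled in [2, 3, 4]; see [5] for a review.

Shifman, Vainshtein and Voloshin [4] found that the Witten–Olive central charge [6] has an anomaly, $W\to W+\hbar W''/4\pi$. They computed it at one loop, related it to scale transformations, and argued that higher loops do not change it. They also computed the two-loop mass in the sine-Gordon case.

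Litvintsev [1] obtained the one-loop anomaly with a momentum cut-off and with higher derivatives. He observed that the canonical delta functions must be cut off together with the propagators, and that the topological current then becomes nonlocal. Later derivations used dimensional reduction [7], a superspace Jacobian [8], and the one-loop effective superpotential [9]. For the integrable sine-Gordon case there is a conjectured exact mass formula [10, 11]. To our knowledge, neither $c$ and $d$ nor their analogues for a general $W$ have been computed.

We first extend the cut-off computation of [1] to all orders and to general cut-off shapes. The nonlocal part of the topological current can be found exactly. Its vacuum expectation value (VEV) is the response of the superpotential to a change of the cut-off scale. This turns the scaling picture of [4] into an identity at finite cut-off and proves that the anomaly in the central charge is one-loop exact.

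The same identity reduces the central charge to convergent vacuum supergraphs, which we then evaluate. The three-loop result for arbitrary $W$ is eq. (23). For (2) it gives
$$c=\frac{3L}{8\pi^2}\approx0.029686,\qquad d=\frac{37\zeta(3)-54L}{24\pi^3}\approx0.003072,\tag{4}$$
where $L=1-2^{-2}+4^{-2}-5^{-2}+\dots\approx0.7813024$.

All expectation values below are formal power series in $\hbar$. To pass from the central charge to the mass we use one published result [4, 12]: *in a model with one superfield, the kink at rest between neighbouring nondegenerate vacua is annihilated by one supercharge to all orders of the weak coupling expansion.* Our results for the central charge itself do not depend on it.

## 2 Supersymmetric kink with a general momentum cut-off

We use the metric $(+-)$ and $\gamma^0=\sigma_2$, $\gamma^1=i\sigma_3$, as in [4]. Let $\chi(x)=\Lambda\chi_1(\Lambda x)$ be real and even, with $\int\chi\,dx=1$ and $\int|x\chi|\,dx<\infty$. Write its Fourier transform as $\rho(k/\Lambda)$, and assume that $\chi$ is integrable and
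$$|\rho(u)|+|u\rho'(u)|\le \frac{\rm const}{1+|u|}.$$
Let $\Phi_\chi=\chi*\Phi$ be the superfield smeared in space. We keep the kinetic term and replace $W(\Phi)$ by $W(\Phi_\chi)$. Smearing commutes with supersymmetry transformations, so both supercharges survive.

The smeared fields carry the same factor $\rho^2$ in their propagators and in their canonical commutators. The consistency rule of [1] therefore holds automatically. The choice $\rho=(1+u^2)^{-1/2}$ is the higher-derivative scheme of [4], written in terms of $\Phi_\chi$. Smooth profiles arbitrarily close to a step are also allowed.

### 2.1 Supercharge algebra and topological current

In this subsection $\hbar=1$, and a prime on a field denotes $\partial_x$. Define
$$U=\chi*W'(\phi_\chi)=-F,\qquad Rf=\chi*\big(W''(\phi_\chi)\,\chi*f\big).$$
The supercharges $Q_\alpha=\int q_\alpha\,dx$ have densities
$$q_1=\pi\psi_1+(\phi'+U)\psi_2,\qquad q_2=\pi\psi_2+(\phi'-U)\psi_1 .$$
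The canonical relations of the unsmeared fields give
$$\{Q_1,\psi_1\}=\pi,\qquad \{Q_1,\psi_2\}=\phi'+U,$$
$$[Q_1,\pi]=i(R\psi_2-\psi_2'),\qquad [Q_1,\phi'+U]=-i(\psi_1'+R\psi_1).$$
For $Q_2$ one exchanges $1\leftrightarrow2$ and reverses the signs of $U$ and $R$. Hence
$$\tfrac12\{Q_1,q_1\}=h+z,\qquad \tfrac12\{Q_2,q_2\}=h-z,\qquad z=\phi'U,\tag{5}$$
$$h=\tfrac12(\pi^2+\phi'^2+U^2)+\tfrac i2(\psi_1\psi_2'-\psi_1'\psi_2)-\tfrac i2\big[\psi_1R\psi_2+(R\psi_1)\psi_2\big].$$
The only singular products here are the free bilinears, whose zero-point constants cancel between bosons and fermions. The integral of $h$ is the canonical Hamiltonian $H$. With $Z=\int z\,dx$ we have $Q_1^2=H+Z$ and $Q_2^2=H-Z$.

One might worry that a total derivative could be moved between $h$ and $z$. Parity fixes this freedom. Under
$$\phi(x)\to\phi(-x),\qquad\psi_1(x)\to\psi_2(-x),\qquad\psi_2(x)\to-\psi_1(-x),$$
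$h$ is even, as an energy density must be, and $z$ is odd. An even term $\partial_xO$ requires an odd $O$. Its VEV vanishes in both vacua, so it cannot change the mass.

At finite cut-off $z$ differs from $\partial_xW(\phi_\chi)$. To find the difference, put
$$f(s)=\phi'(x+s)\,W'\big(\phi_\chi(x+s-y)\big).$$
Then $z=\int dy\,\chi(y)f(0)$ and $\partial_xW(\phi_\chi)=\int dy\,\chi(y)f(y)$. Since $\partial_sf=\partial_xf$, we obtain the operator identity
$$z=\partial_x\big[W(\phi_\chi)+\mathcal A\big],\qquad 
\mathcal A(x)=-\int dy\,\chi(y)\int_0^y ds\;\phi'(x+s)\,W'\big(\phi_\chi(x+s-y)\big).\tag{6}$$
Far from the kink the state is a vacuum. Therefore $\langle Z\rangle$ is the difference of $\langle W(\phi_\chi)+\mathcal A\rangle$ between the two vacua.

In a vacuum, $\langle f(s)\rangle$ does not depend on $s$, so the $s$ integral gives a factor $y$. Integrating by parts and using $\partial_y(y\chi)=\Lambda\partial_\Lambda\chi$, we find
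$$\langle\mathcal A\rangle=\big\langle W'(\phi_\chi)\,(\Lambda\partial_\Lambda\chi)*\phi\big\rangle .\tag{7}$$
No expansion in the coupling has been made so far.

### 2.2 Central charge VEV to all orders

Near a vacuum write $\phi=\phi_*+\eta$ and
$$W(\phi_*+\eta)=\tfrac12m_*\eta^2+V(\eta),$$
where $m_*\neq0$ may have either sign and $V'(0),V''(0)=O(\hbar)$. Expectation values do not depend on how this split is made.

We use standard Euclidean supergraphs [13]. The weight is
$$\exp\frac1\hbar\int d^2x\,d^2\theta\,\Big[\tfrac12\Phi D^2\Phi+W(\Phi_\chi)\Big].$$
With $P=p_1+ip_2$, the kernels of $1$ and $D^2$ are
$$\delta_{ij}=(\theta_i^+-\theta_j^+)(\theta_i^--\theta_j^-),\qquad E_{ij}(p)=\exp\big(P\theta_i^+\theta_j^++\bar P\theta_i^-\theta_j^-\big).$$
They satisfy $(D^2)^2=-p^2$ and
$$E_{ii}=1,\qquad E_{ij}(p)E_{ij}(q)=E_{ij}(p+q),\qquad \delta_{ij}E_{ij}=\delta_{ij},\qquad\delta_{ij}^2=0.\tag{8}$$
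The vertices are $V^{(n)}(0)/\hbar$. The propagator of the smeared field is $\hbar G$, and a line that closes on its own vertex gives $\hbar C(m_*)$, where
$$G_{ij}=\rho^2\,\frac{E_{ij}-m_*\rho^2\delta_{ij}}{p^2+m_*^2\rho^4},\qquad C(m_*)=\int\frac{d^2p}{(2\pi)^2}\frac{\rho^2}{p^2+m_*^2\rho^4}.\tag{9}$$

By momentum conservation, the integrand of a vacuum graph is invariant under a common shift of all the $\theta_i$. The integral over all of them therefore vanishes. We instead *pin* one vertex at $x=\theta=0$ and integrate over the others. By the same invariance, the result does not depend on which vertex is pinned. Define
$$w=V(0)+\hbar w_1+\hbar\sum(\text{connected pinned vacuum graphs}),\tag{10}$$
$$w_1=\int\frac{d^2p}{(2\pi)^2}\,\frac1{2|p|}\arctan\frac{m_*\rho^2}{|p|}.$$
The sum runs over graphs with at least one vertex and one line, with the usual symmetry factors. Their convergence is shown in Section 2.3. Such sums are familiar from effective superpotentials in three dimensions, see for example [14].

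For any variation of $m_*$, $V$ or $\Lambda$,
$$\delta w=\big\langle\,\delta\,[W(\phi_\chi)]\,\big\rangle,\tag{11}$$
where the variation on the right is taken at fixed unsmeared $\phi$. To see this, attach the factors $\rho$ to the legs of the vertices. Varying a vertex, or one of its legs, marks that vertex. Varying the unsmeared propagator $-(D^2+m_*\rho^2)^{-1}$ inserts the two-leg vertex $\delta(m_*\rho^2)$, which is the variation of $\frac12m_*\eta_\chi^2$. The graph in which this last vertex closes on itself is $\hbar\,\delta w_1$. In every case we may pin the marked vertex, and the resulting sum is the Feynman expansion of the right side of (11).

Now multiply $m_*$, $V$ and $\Lambda$ by $s$, and substitute $p\to sp$, $\theta\to s^{-1/2}\theta$. A graph with $\nu$ vertices and $n$ lines acquires the factor
$$s^{2(n-\nu+1)}\,s^{-2n}\,s^{\nu-1}\,s^{\nu}=s,$$
from the loop measure, the propagators, the $\theta$ measure and the vertices respectively. The terms $V(0)$ and $w_1$ scale in the same way. Euler's relation, together with (11) and (7), gives
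$$\langle\mathcal A\rangle=\Lambda\partial_\Lambda w,\qquad w=\langle W(\phi_\chi)\rangle+\langle\mathcal A\rangle .\tag{12}$$
Hence, at finite cut-off and to all orders,
$$\boxed{\ \langle Z\rangle=w_+-w_-\ }\tag{13}$$
where $\pm$ labels the vacua at $x=\pm\infty$.

### 2.3 Removal of the cut-off and the anomaly

Consider a graph in which no line closes on its own vertex. Take a connected subgraph with $\nu\ge2$ vertices and $n$ lines. Its loop momenta enter the exponents $E_{ij}$ only through the $\nu-1$ differences of its $\theta$'s. Each difference has two components, and each power of momentum comes with two Grassmann factors. Thus every term of the numerator has degree at most $\nu-1$ in these momenta. The degree of divergence is at most
$$2(n-\nu+1)-2n+(\nu-1)=1-\nu<0 .$$
By Weinberg's theorem [15], each term converges absolutely even for $\rho=1$.

For $\Lambda\ge|m_*|$ we have $p^2+m_*^2\rho^4\ge{\rm const}\,(p^2+m_*^2)$. The functions $\rho$ and $\Lambda\partial_\Lambda\rho$ are bounded, and they tend pointwise to $1$ and $0$. By dominated convergence, such a graph tends to its value at $\rho=1$, and the action of $\Lambda\partial_\Lambda$ on its lines gives zero in the limit.

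The remaining cut-off dependence lies in $C$ and $w_1$. After the energy integration, dominated convergence gives
$$\Lambda\partial_\Lambda C=-\frac1{2\pi}\int_0^\infty\frac{(\rho^2)'\,u^3\,du}{(u^2+m_*^2\rho^4/\Lambda^2)^{3/2}}\ \longrightarrow\ \frac1{2\pi},\tag{14}$$
$$\Lambda\partial_\Lambda w_1=w_1-\tfrac12m_*C=-\frac{m_*}{4\pi}\int_0^\infty\frac{(\rho^2)'\,u\,du}{(u^2+m_*^2\rho^4/\Lambda^2)^{1/2}}\ \longrightarrow\ \frac{m_*}{4\pi}.\tag{15}$$
The first equality in (15) is Euler's relation for $w_1$. Only $\rho(0)=1$ and $\rho(\infty)=0$ enter these limits.

Summing the lines that close on a vertex replaces $V$ by $V_C=e^{\hbar C(m_*)\partial_\eta^2/2}V$. We therefore renormalize by normal ordering at a scale $\mu$, as in [16]:
$$W=e^{-\hbar C(\mu)\partial_\phi^2/2}\,W_R ,$$
with $W_R$ held fixed. Since $C(m_*)-C(\mu)\to\frac1{4\pi}\ln(\mu^2/m_*^2)$, all vertices become finite. Up to terms that vanish with $1/\Lambda$,
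$$V_C(\eta)=W_*(\phi_*+\eta)-\tfrac12m_*\eta^2-\tfrac12\hbar m_*C(m_*),\qquad W_*=\exp\Big(\frac\hbar{8\pi}\ln\frac{\mu^2}{m_*^2}\,\partial_\phi^2\Big)W_R .\tag{16}$$

We can now compute $\langle\mathcal A\rangle=\Lambda\partial_\Lambda w$, where the derivative is taken at fixed bare $W$. A change of $C$ is equivalent to $\delta V=\frac12\hbar\,\delta C\,V''$. By (11) and (14) it contributes $\hbar\langle V''\rangle/4\pi$ in the limit, and $\langle V''\rangle$ is finite. The term $w_1$ contributes $\hbar m_*/4\pi$. The other lines contribute nothing. Since $V''+m_*=W''$,
$$\lim_{\Lambda\to\infty}\langle\mathcal A\rangle=\frac\hbar{4\pi}\lim_{\Lambda\to\infty}\langle W''(\phi_\chi)\rangle\tag{17}$$
to all orders, for every $W_R$ and every admissible profile. At one loop, (17) gives the total anomaly $\hbar W''(\infty)/2\pi$ found in [1] for the model (2).

For explicit work we choose the split so that
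$$W_*'(\phi_*)=0,\qquad W_*''(\phi_*)=m_* .\tag{18}$$
Near a nondegenerate critical point these equations have a unique solution in powers of $\hbar$. Vertices with one or two legs then drop out. The divergent constant in (16) combines with $w_1$ according to (15), and we obtain
$$w=W_*(\phi_*)+\frac{\hbar m_*}{4\pi}+\hbar\sum{}'(\text{connected pinned vacuum graphs}).\tag{19}$$
The primed sum has $\rho=1$, vertices $W_n=W_*^{(n)}(\phi_*)$ with $n\ge3$, and no line closing on its own vertex. Every term is a convergent integral, independent of the cut-off profile.

### 2.4 Unequal cut-offs

Ref. [1] also allowed different sharp cut-offs on the propagator and on the delta function. It found three possible anomalies and suggested that this is general. We note that it is special to step functions.

Let the two profiles be smooth, even, rapidly decreasing functions $f(k)$ and $g(k)$, equal to $1$ at $k=0$. The bosonic term of [1] is
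$$\int_{-X}^X dx\int_{-X}^X dx'\,W''(x)\,\kappa(x-x'),\qquad 
\kappa(y)=\int\frac{dk}{2\pi}\frac{-ik\,f(k)}{2\sqrt{k^2+m^2}}e^{iky}\int\frac{dq}{2\pi}g(q)e^{iqy}.$$
Because $\kappa$ is odd, only the two boundaries contribute as $X\to\infty$. Their sum is $W''(\infty)\int y\,\kappa(y)\,dy$. Adding the equal fermionic term of [1] and taking both cut-offs large, we get
$$-\frac{W''(\infty)}\pi\int_0^\infty f(k)\,g'(k)\,dk .\tag{20}$$
For $f=g$ this is $W''(\infty)/2\pi$, whatever the shape. For Gaussians of widths $\Lambda$ and $K$ it is $\frac{W''(\infty)}{\pi}\frac{\Lambda^2}{\Lambda^2+K^2}$. Thus mismatched cut-offs give every value between the two extremes of [1].

## 3 Supersymmetric kink at three loops

### 3.1 Supergraphs

A graph with $\nu$ vertices is proportional to $m_*^{1-\nu}$ times its couplings. The power follows from scaling. The sign is included, because the $\theta^+$ not fixed by factors $\delta_{ij}$ must be saturated in pairs.

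We therefore set $m_*=1$, extract $\hbar/4\pi$ for each loop, and write $\int_p=\int d^2p/\pi$. We need the scalar integrals
$$B(p)=\int_k\frac1{(k^2+1)((k+p)^2+1)},\qquad I=\int_p\frac{B}{p^2+1},\qquad J_n=\int_p\frac{B^2}{(p^2+1)^n},$$
and the scalar tetrahedron $T$ with six unit masses. Appendices A and B give
$$I=3L,\quad J_0=7\zeta(3),\quad J_1=\tfrac{11}9\zeta(3),\quad J_2=\tfrac{85}{27}\zeta(3)-4L,\quad T=\tfrac13\zeta(3).\tag{21}$$

At two loops the only graph in (19) is the sunset. At three loops the vertex degrees satisfy $\sum_i(n_i-2)=4$. The choices $(6)$ and $(5,3)$ force a line to close on a vertex. The choices $(4,4)$ and $(4,3,3)$ give one graph each, and $(3,3,3,3)$ gives two.

All these graphs except the tetrahedron are rings of lines and bubbles. A line is $(D^2-1)/(p^2+1)$, and by (8) a bubble is $B\,(D^2-2)$. Closing a ring and pinning a vertex selects the coefficient of $D^2$. Using $(D^2)^2=-p^2$, the coefficients are
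$$(D^2-2)(D^2-1)\to-3,\qquad (D^2-2)^2\to-4,$$
$$(D^2-2)^2(D^2-1)\to8-p^2,\qquad (D^2-2)^2(D^2-1)^2\to6p^2-12 .$$

For the tetrahedron we expand $\prod_e(E_e-\delta_e)$ over its six lines, with three $\theta$ integrations.

- With no $\delta$, three variables $\theta^+$ cannot be saturated in pairs, and the term vanishes.
- With one $\delta_e$, pin the merged vertex. Only the opposite line $\bar e$ keeps a nontrivial $E$, which integrates to $-p_{\bar e}^2$. The term is $+p_{\bar e}^2$.
- With two $\delta$'s, pinning makes all remaining $E$'s equal to $1$. The last integration gives zero.
- Three $\delta$'s give $-1$ for each of the 16 spanning trees. Any set of $\delta$'s containing a cycle gives zero.

The numerator is therefore
$$\sum_ep_e^2-16=\sum_e(p_e^2+1)-22 .\tag{22}$$
Cancelling any one denominator leaves $J_1$. The results are as follows.

| Graph | Vertices | Symmetry factor | Integral | Value |
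|---|---|---|---|---|
| sunset | $W_3^2$ | $1/12$ | $-3I$ | $-9L$ |
| four parallel lines | $W_4^2$ | $1/48$ | $-4J_0$ | $-28\zeta(3)$ |
| triangle with two doubled sides | $W_3^2W_4$ | $1/8$ | $9J_1-J_0$ | $4\zeta(3)$ |
| ring of two bubbles and two lines | $W_3^4$ | $1/16$ | $6J_1-18J_2$ | $72L-\frac{148}3\zeta(3)$ |
| tetrahedron | $W_3^4$ | $1/24$ | $6J_1-22T$ | $0$ |

The supersymmetric tetrahedron thus vanishes in two dimensions.

### 3.2 Kink mass

Orient the kink so that $Z>0$. By the result quoted in the Introduction it is annihilated by $Q_2$. Then (5) and (13) give $M=w_+-w_-$, where in each vacuum
$$\boxed{\begin{aligned}w={}&W_*(\phi_*)+\frac{\hbar}{4\pi}\,m_*-\Big(\frac\hbar{4\pi}\Big)^2\frac{3L}4\frac{W_3^2}{m_*}\\
&+\Big(\frac\hbar{4\pi}\Big)^3\left[-\frac{7\zeta(3)}{12}\frac{W_4^2}{m_*}+\frac{\zeta(3)}2\frac{W_3^2W_4}{m_*^2}+\frac{54L-37\zeta(3)}{12}\frac{W_3^4}{m_*^3}\right]+O(\hbar^4).\end{aligned}}\tag{23}$$
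The quantities $\phi_*$, $m_*$ and $W_n$ are fixed by (16) and (18). The two vacua need not have equal masses.

If $W_*$ is even about $\phi_*$, the error in (23) is $O(\hbar^5)$. In that case the only four-loop graph is the triangle with three doubled sides. It is proportional to $\int_pB^3(12-p^2)$, which vanishes by Appendix A.

For the cubic model take $W_R$ to be (2) and $\mu=m$. This is the tadpole scheme of [1]. Then $W_*=W_R$, $\phi_*=\pm m/2\lambda$, $m_*=\mp m$ and $W_3=-2\lambda$, so
$$\boxed{\ M=\frac{m^3}{6\lambda^2}-\frac{\hbar m}{2\pi}+\frac{3L}{8\pi^2}\frac{\hbar^2\lambda^2}{m}+\frac{37\zeta(3)-54L}{24\pi^3}\frac{\hbar^3\lambda^4}{m^3}+O(\hbar^4).\ }\tag{24}$$

The scheme-dependent parameter $m$ can be eliminated in favour of the order parameter $\bar\phi=\langle\phi\rangle_+$. At a general fixed $\mu$, the coefficient of $\phi$ in $W_R$ is
$$r=\frac{m^2}{4\lambda}+\frac{\hbar\lambda}{4\pi}\ln\frac{\mu^2}{m^2},$$
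and (11) gives $dM/dr=2\bar\phi$. With $\xi=\hbar\lambda^2/\pi m^2$ this yields
$$\bar\phi=\frac m{2\lambda}\Big[1-\frac{3L}4\xi^2-\frac{37\zeta(3)-51L}4\xi^3+O(\xi^4)\Big].$$
Substituting in (24), we obtain the scheme-independent relation
$$M=\frac{4\lambda\bar\phi^3}3\Big[1-3\bar\xi+\frac{9L}2\bar\xi^2+\big(37\zeta(3)-54L\big)\bar\xi^3+O(\bar\xi^4)\Big],\qquad\bar\xi=\frac\hbar{4\pi\bar\phi^2}.\tag{25}$$

### 3.3 Comparison with known results

We give three independent checks.

The first tests the Grassmann algebra. In one dimension the model is supersymmetric quantum mechanics, with ground state density $e^{-2W}$ for $\hbar=1$ and $m_*>0$. Equation (11) then implies $w=-\frac12\ln\int e^{-2W}d\phi+{\rm const}$. Each graph with $\nu$ vertices and $\ell$ loops should equal $(-1)^{\nu-1}2^{-\ell}$. With the measure $dp/2\pi$, elementary integration gives
$$I=\tfrac1{12},\quad J_0=\tfrac1{32},\quad J_1=\tfrac5{288},\quad J_2=\tfrac{11}{864},\quad T=\tfrac1{96}.$$
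The five combinations in the table become $-\frac14,-\frac18,\frac18,-\frac18,-\frac18$, as required.

The second tests the two-dimensional integrals. For the purely bosonic normal-ordered potential $\frac12\eta^2+\sqrt{2g}\,\eta^3+g\eta^4$, the three-loop vacuum energy is
$$\frac{g^2}{(4\pi)^3}\big[-12J_0+216J_1-324J_2-216T\big]=\frac{1296L-912\zeta(3)}{(4\pi)^3}\,g^2\approx-0.0421830\,g^2 .$$
This agrees with the numerical coefficient obtained in [17].

The third tests the whole construction. For $W_R=-(m/\beta^2)\cos\beta\phi$ with $\mu=m$, put $t=\hbar\beta^2/4\pi$. Both vacua are of the even type, so (23) gives
$$M=\frac{2m}{\beta^2}\Big[1-t+\frac{7\zeta(3)}{12}t^3+O(t^5)\Big].\tag{26}$$
The conjectured exact relation of Baseilhac and Fateev [10], in the form of eq. (4.1) of [11] and with $\hbar=1$, reads
$$\frac{\hat\mu}8\,\frac{\Gamma(\frac{1-t}2)}{\Gamma(\frac{1+t}2)}=\Big[\frac{\pi tM}{4(1-t)}\Big]^{1-t}.$$
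Here $\hat\mu$ is the coupling in conformal normalization. The short-distance form of the massive propagator gives $\hat\mu=m\,(me^{\gamma_E}/2)^{-t}$. The logarithm of the ratio of Gamma functions is $(\gamma_E+2\ln2)t+\frac7{12}\zeta(3)t^3+O(t^5)$. Hence the conjecture predicts
$$M=\frac{2m}{\beta^2}(1-t)\exp\frac{\frac7{12}\zeta(3)t^3+O(t^5)}{1-t}.$$
Its expansion is (26), including the absence of the $t^4$ term.

## 4 Conclusions

The nonlocality of the regulated topological current, noticed at one loop in [1], is described exactly by the operator $\mathcal A$ in (6). Its VEV is the derivative of $w$ with respect to $\ln\Lambda$. Only the one-loop term and the lines that close on a single vertex remain sensitive to the cut-off. For this reason the anomaly is one-loop exact and the same for all profiles.

The central charge, and with it the BPS mass, is then given to all orders by (13) and (19). Neither the kink profile nor its fluctuation spectrum is needed. We have evaluated this formula through three loops for every superpotential, and through four loops when the superpotential is even about the vacua. Nonperturbative corrections and the general four-loop term are not addressed here.

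## Appendix A. Computation of the integrals with bubble insertions

Integrals of this type were studied in [18]; we derive the ones we need. With $p^2=2\cosh u-2$,
$$B=\frac u{\sinh u},\qquad\int_p=\int_0^\infty2\sinh u\,du .$$
We use the expansions
$$\frac{\sin\alpha}{\cosh u-\cos\alpha}=2\sum_{n\ge1}e^{-nu}\sin n\alpha,\qquad\frac{\sinh u}{\cosh u-\cos\alpha}=1+2\sum_{n\ge1}e^{-nu}\cos n\alpha,$$
and the sums $\sum n^{-2}\sin\frac{n\pi}3=\frac{3\sqrt3}4L$ and $\sum n^{-3}\cos\frac{n\pi}3=\frac13\zeta(3)$. They give
$$I=\int_0^\infty\frac{u\,du}{\cosh u-\frac12}=3L,\qquad J_0=\int_0^\infty\frac{2u^2du}{\sinh u}=7\zeta(3).$$

For $y=\cos\alpha$, partial fractions in $\cosh u$ give
$$J(y)\equiv\int_p\frac{B^2}{p^2+2-2y}=\int_0^\infty\frac{u^2\sinh u\;du}{(\cosh^2u-1)(\cosh u-y)}
=\frac{2\zeta(3)}{1-y}-\frac{3\zeta(3)}{2(1+y)}-\frac4{1-y^2}\sum_{n\ge1}\frac{\cos n\alpha}{n^3}.$$
At $y=\frac12$ the derivative of the last sum with respect to $y$ is $\frac32L$. Therefore
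$$J_1=J(\tfrac12)=\tfrac{11}9\zeta(3),\qquad J_2=\tfrac12J'(\tfrac12)=\Big(4+\tfrac13-\tfrac{32}{27}\Big)\zeta(3)-4L=\tfrac{85}{27}\zeta(3)-4L .$$

At four loops, the coefficient of $D^2$ in $(D^2-2)^3$ is $12-p^2$. From $\int_0^\infty u^3\sinh^{-2}u\,du=\frac32\zeta(3)$ we get
$$\int_pB^3=3\zeta(3),\qquad\int_pB^3(p^2+4)=\int_0^\infty\frac{2u^3du}{\sinh^2(u/2)}=48\zeta(3).$$
Hence $\int_pB^3(12-p^2)=16\cdot3\zeta(3)-48\zeta(3)=0$.

## Appendix B. Computation of the tetrahedron integral

We use the dimension shift method [19]. Work in $d<2$ dimensions with the measure $d^dk/\pi^{d/2}$, so that all integrals below converge. Let $A=\int_k(k^2+1)^{-1}$ and $Y_e=p_e^2+1$, and let $\mathcal G$ be the Gram determinant of the three loop momenta. The Cayley–Menger formula, rewritten in terms of the $Y_e$, is
$$4\mathcal G=\sum_{\rm paths}YYY-\sum_{\rm stars}YYY-\sum_eY_e^2Y_{\bar e}-\sum_{\rm adjacent}YY+\sum_eY_e^2+\sum_eY_e-2 .$$
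The graph has 12 paths of three lines, 4 stars of three lines meeting at a vertex, and 12 adjacent pairs of lines.

Divide by $\prod_eY_e$ and integrate. A path or a star gives $A^3$, an adjacent pair gives $AI$, and a single $Y_e$ gives $J_1$.

In the terms with $Y_e^2$, one factor cancels the line $e$. This leaves two bubbles with momenta $p/2\pm k$ and $p/2\pm l$, where $p=p_{\bar e}$ and $p_e=k-l$. The term $k\cdot l$ integrates to zero. Also $k^2+1+p^2/4$ is the mean of the two denominators of its bubble, and similarly for $l$. The $k$ and $l$ integrals with numerator $Y_e$ therefore give $2AB-(1+\frac12p^2)B^2$.

Symmetrizing over the four lines of $J_0$, whose momenta sum to zero, gives $\int_pp^2B^2=\frac43(A^3-J_0)$. Thus
$$Y_e^2\ \to\ 2AI-\tfrac12J_0-\tfrac12J_1,\qquad Y_e^2Y_{\bar e}\ \to\ \tfrac43A^3-\tfrac13J_0 .$$
All terms containing $A$ cancel in the sum, which equals $3J_1-J_0-2T$.

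On the other hand, introduce Schwinger parameters, with quadratic form $\mathsf M$ in the loop momenta. The Gaussian average of $\mathcal G$ is $d(d-1)(d-2)/(8\det\mathsf M)$. The extra factor $1/\det\mathsf M$ raises the dimension by two, so
$$3J_1-J_0-2T=\tfrac12d(d-1)(d-2)\,T^{(d+2)} .$$
The one-dimensional values in Section 3.3 satisfy this identity.

Near four dimensions the tetrahedron has the known pole $T^{(4-2\epsilon)}=2\zeta(3)/\epsilon+O(1)$ [20]. As $d=2-2\epsilon\to2$, the right side tends to $-4\zeta(3)$. Therefore
$$2T=\tfrac{11}3\zeta(3)-7\zeta(3)+4\zeta(3),\qquad T=\tfrac13\zeta(3),$$
which completes (21).

## References

[1] A. Litvintsev, *The Supersymmetric Kink via Higher-Derivative and Momentum Cut-Off Regularization Schemes*, hep-th/0010245.

[2] H. Nastase, M. Stephanov, P. van Nieuwenhuizen and A. Rebhan, hep-th/9802074.

[3] N. Graham and R. L. Jaffe, hep-th/9808140.

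[4] M. Shifman, A. Vainshtein and M. Voloshin, hep-th/9810068.

[5] A. S. Goldhaber, A. Rebhan, P. van Nieuwenhuizen and R. Wimmer, hep-th/0401152.

[6] E. Witten and D. Olive, Phys. Lett. B 78 (1978) 97.

[7] A. Rebhan, P. van Nieuwenhuizen and R. Wimmer, hep-th/0207051.

[8] K. Fujikawa and P. van Nieuwenhuizen, hep-th/0305144.

[9] K. Shizuya, hep-th/0310198.

[10] P. Baseilhac and V. A. Fateev, Nucl. Phys. B 532 (1998) 567.

[11] Z. Bajnok, C. Dunning, L. Palla, G. Takács and F. Wágner, hep-th/0309120.

[12] A. Losev, M. Shifman and A. Vainshtein, hep-th/0011027.

[13] S. J. Gates, M. T. Grisaru, M. Roček and W. Siegel, *Superspace*, hep-th/0108200.

[14] V. Bashmakov, J. Gomis, Z. Komargodski and A. Sharon, arXiv:1802.10130.

[15] S. Weinberg, Phys. Rev. 118 (1960) 838.

[16] S. Coleman, Phys. Rev. D 11 (1975) 2088.

[17] M. Serone, G. Spada and G. Villadoro, arXiv:1901.05023.

[18] S. Groote, J. G. Körner and A. A. Pivovarov, hep-ph/9904304.

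[19] O. V. Tarasov, hep-th/9606018.

[20] D. J. Broadhurst, hep-th/9803091.
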